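\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the stability theorem for rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Lu, Wang and Yu. Let $t$ be large in terms of $k$ and let $n>2k(t+1)$. Suppose that, for each $i\in[t+1]$, the hypergraph $F_i\subseteq\binom{[n]}{k_i}$, where $k_i\le k$, has more than $\binom{n}{k_i}-\binom{n-t}{k_i}-\binom{n-t-k}{k_i-1}+1$ edges. Then $F_1,\ldots,F_{t+1}$ have a rainbow matching or a common vertex cover of size $t$. The proof needs no absorption, no nibble and no separate treatment of nearly extremal hypergraphs. It quotes only the Kruskal--Katona theorem, the Hilton--Milner theorem and Chernoff's bound.
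\end{abstract}

\section{Introduction}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, and $[n]$ for $[1,n]$. A \emph{$k$-graph} on a set $V$ is a subset $F$ of $\binom Vk$, the collection of $k$-subsets of $V$, and its members are its \emph{edges}. For $Y\subseteq V$, put $F[Y]=F\cap\binom Yk$. The \emph{shadow} $\partial F$ consists of the $(k-1)$-sets that lie in some edge of $F$. Pairwise disjoint edges form a \emph{matching}, and $F$ is \emph{intersecting} if no two of its edges are disjoint. A set that meets every edge of $F$ is a \emph{vertex cover} of $F$.

Erd\H{o}s \cite{Er} asked how many edges a $k$-graph on $[n]$ can have if it has no matching of size $t+1$. Frankl \cite{Fr13} showed that for $n\ge(2t+1)k-t$ the answer is $\binom nk-\binom{n-t}k$, the number of $k$-sets meeting $[t]$. If vertex covers of size $t$ are forbidden as well, the answer drops by $\binom{n-t-k}{k-1}-1$. This was proved by Hilton and Milner \cite{HM} for $t=1$ and $n>2k$, and by Frankl and Kupavskii \cite{FK19} for $k\ge3$ and $n\ge(2+o(1))kt$.

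A \emph{rainbow matching} of hypergraphs $F_1,\ldots,F_q$ is a choice of pairwise disjoint edges $e_i\in F_i$, $i\in[q]$. The rainbow form of Erd\H{o}s's problem was raised by Aharoni and Howard \cite{AH} and by Huang, Loh and Sudakov \cite{HLS}. The latter authors solved it for $n>3k^2q$. Kupavskii \cite{Ku} solved it for $n>3\mathrm{e}kq$ and large $q$, and Lu, Wang and Yu \cite{LWY1} for $n>2kq$ and $q$ large in terms of $k$. A recent preprint of Ling \cite{Li} covers all $n\ge kq$ when $k+q$ is large. It includes a stability theorem that bounds the average distance to an extremal example. Our subject is the following exact stability theorem.

\begin{theorem}[Lu, Wang and Yu \cite{LWY2}]\label{main}
For every integer $k\ge1$ there is $t_0=t_0(k)$ with the following property. Let $t>t_0$, $n>2k(t+1)$ and $k_1,\ldots,k_{t+1}\in[k]$. For each $i\in[t+1]$, let $F_i$ be a $k_i$-graph on $[n]$ with
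\[
|F_i|>\binom{n}{k_i}-\binom{n-t}{k_i}-\binom{n-t-k}{k_i-1}+1 .
\]
Then
\begin{itemize}
\item[(i)] $F_1,\ldots,F_{t+1}$ have a rainbow matching, or
\item[(ii)] $F_1,\ldots,F_{t+1}$ have a common vertex cover of size $t$.
\end{itemize}
\end{theorem}

The proof in \cite{LWY2} has three parts. An induction based on \cite{HLS} and on a theorem of M\"ors \cite{Mo} handles $n\ge2k^3t$. Hypergraphs close to the extremal example are then treated by a switching argument. The remaining case uses an absorbing lemma and a lemma on nearly regular subgraphs, both from \cite{LWY1}, together with Pippenger's theorem. Raeisi \cite{Ra} has extended the inductive part to $n\ge4k^2(t+1)$. The preprint \cite{RHM} also concerns a rainbow Hilton--Milner theorem, for uniform hypergraphs; we have not seen its full text and do not compare our proof with it.

We replace all three parts by one statement. Given $t$, call a $k$-graph $F$ on $[n]$ \emph{nearly shifted} if $(e\setminus\{v\})\cup\{u\}\in F$ whenever $v\in e\in F$, $u\in[n]\setminus e$, $u<v$ and $u\ne t$.

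\begin{theorem}\label{avoid}
For every integer $k\ge2$ there is $n_0=n_0(k)$ with the following property. Let $t\ge2$ and $n\ge\max\{n_0,2kt\}$. If $F_1,\ldots,F_{t-1}$ are nearly shifted $k$-graphs on $[n]$, each with at least $\binom nk-\binom{n-t+1}k$ edges, then they have a rainbow matching that avoids $[t,t+2k]$.
\end{theorem}

The interval $[t,t+2k]$ has room for two more edges, and this reduces Theorem~\ref{main} to the Hilton--Milner theorem.

Several of our steps come from earlier work. The passage to uniform hypergraphs is that of \cite{LWY2}. Stopping the shifts just before a small cover appears, and then protecting a clique, is an idea of Frankl and F\"uredi \cite{FF}. The shadow inequality and its use in bounding links are due to Frankl \cite{Fr91,Fr13}, and Kupavskii \cite{Ku} carried this method over to rainbow matchings. Choosing edges independently and separating them by shiftedness appears in Ling \cite[Lemma 2.1 and Section 3.1]{Li}. Our contribution is an explicit choice of the random edges, which treats all the hypergraphs at once and leaves an interval free, and the reduction of Theorem~\ref{main} to this construction.

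Section 2 reduces Theorem~\ref{main} to nearly shifted $k$-graphs. Theorem~\ref{avoid} is proved in Section 3 and Theorem~\ref{main} in Section 4. Section 5 contains two remarks on the range of parameters.

\section{Reductions}

In this section we fix $k\ge2$, $t\ge2$ and $n\ge t+2k$, and we put
\[
g(r)=\binom nr-\binom{n-t}r-\binom{n-t-k}{r-1}.
\]
A \emph{counterexample} is a sequence $F_1,\ldots,F_{t+1}$ for which (i) and (ii) both fail, where $F_i$ is a $k_i$-graph on $[n]$ with $k_i\in[k]$ and $|F_i|\ge g(k_i)+2$. We show that a counterexample can be made first uniform and then nearly shifted.

The \emph{expansion} of an $r$-graph $F$ on $[n]$, where $r\le k$, consists of all $k$-subsets of $[n]$ that contain an edge of $F$. In the \emph{lexicographic order}, $e$ precedes $f$ if $\min(e\triangle f)\in e$. We use the Kruskal--Katona theorem (see \cite{Fr84}) in the form obtained by taking complements.

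\begin{theorem}[Kruskal and Katona]\label{KK}
Among all $r$-graphs on $[n]$ of a given size, the initial segment of the lexicographic order has the smallest expansion.
\end{theorem}

\begin{lemma}\label{uniform}
If there is a counterexample, then there is one consisting of $k$-graphs.
\end{lemma}

\pf Replace each $F_i$ by its expansion. Clearly (i) still fails. So does (ii), because an edge avoiding a $t$-set $W$ extends to a $k$-set avoiding $W$. It remains to check the sizes.

For $r\in[k]$, the first $g(r)$ sets in $\binom{[n]}r$ are those that meet $[t-1]$ and those that contain $t$ and meet $[t+1,t+k]$. The next set is $e_0=\{t\}\cup[t+k+1,t+k+r-1]$. Let $r=k_i<k$. The expansion of these $g(r)+1$ sets contains the first $g(k)$ sets in $\binom{[n]}k$. In addition it contains the $\binom{n-t-k-r+1}{k-r}\ge2$ sets of size $k$ that include $e_0$ and meet $[t+k]$ only in $t$. By Theorem~\ref{KK}, the expansion of $F_i$ has at least $g(k)+2$ edges. \qed

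For $u<v$, the \emph{shift} $S_{uv}$ replaces each edge $e\in F$ with $v\in e$ and $u\notin e$ by $(e\setminus\{v\})\cup\{u\}$, unless this set is already in $F$. We always apply a shift to all the $F_i$ simultaneously. A shift that changes some $F_i$ lowers $\sum_i\sum_{e\in F_i}\sum_{v\in e}v$, so every sequence of such shifts is finite.

Shifts preserve sizes, and it is well known that they do not create a rainbow matching \cite{HLS}. Indeed, a rainbow matching of the $S_{uv}(F_i)$ has at most one new edge, since new edges contain $u$. If it has one, exchanging $u$ and $v$ throughout the matching gives a rainbow matching of the $F_i$. A shift can, however, create a common cover.

\begin{lemma}\label{shift}
If there is a counterexample, then there is one consisting of nearly shifted $k$-graphs.
\end{lemma}

\pf Start with the counterexample from Lemma~\ref{uniform}, and apply shifts for as long as the result is a different counterexample. If the resulting $F_1,\ldots,F_{t+1}$ are fixed by all shifts, we are done. Otherwise, for some $x<y$, the $k$-graphs $S_{xy}(F_i)$ have a common cover $W$ of size $t$.

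Some edge of some $F_i$ avoids $W$, and every such edge is moved by $S_{xy}$. Hence $x\in W$, $y\notin W$, and $T=W\cup\{y\}$ covers every $F_i$. Relabel the vertices so that $W=[t]$, $x=t$ and $y=t+1$. Say that a $k$-set $e$ has \emph{type} $w$ if $e\cap T=\{w\}$. Then:
\begin{itemize}
\item[(a)] For $w\in\{t,t+1\}$, some $F_i$ has an edge of type $w$, since $T\setminus\{w\}$ is not a common cover.
\item[(b)] For $w\in[t-1]$, every $F_i$ has an edge of type $w$. Indeed, $S_{xy}(F_i)$ has more than $g(k)$ edges, all meeting $[t]$, so it omits fewer than $\binom{n-t-k}{k-1}$ of the $k$-sets meeting $[t]$. It therefore contains one of the $\binom{n-t-1}{k-1}$ sets of type $w$. This set avoids $x$, so it belongs to $F_i$.
\end{itemize}

Add to every $F_i$ all $k$-sets with at least two vertices in $T$. This creates no rainbow matching, because $t+1$ disjoint sets that all meet $T$ must each meet it exactly once. Next apply the shifts $S_{uv}$ with $t+2\le u<v$ until nothing changes. Put $R=[t+2,t+k]$. Each $F_i$ that had an edge of type $w$ now contains $R\cup\{w\}$. By (b), every $F_i$ contains all $k$-subsets of $[t+k]$ except possibly $R\cup\{t\}$ and $R\cup\{t+1\}$. By (a), each of these two sets lies in some $F_i$.

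Finally apply the shifts $S_{uv}$ with $u\ne t$ until every $F_i$ is nearly shifted. No edge inside $[t+k]$ is ever moved. Its image would have to be $R\cup\{t\}$ or $R\cup\{t+1\}$, and would contain $u$ but not $v$, where $u<v\le t+k$; this forces $u=t$. Thus $\bigcup_iF_i$ still contains $\binom{[t+k]}k$, which has no cover of size $t$. So we again have a counterexample. \qed

We shall use near shiftedness in the following form.

\medskip
\noindent\textbf{Observation 1:} Let $F$ be nearly shifted and let $e\in F$. Let $\varphi:e\to[n]$ be an injection such that $\varphi(v)\le v$ for all $v\in e$, and $\varphi(v)=t$ only if $v=t$. Then $\varphi(e)\in F$.
\medskip

To see this, replace the vertices of $e$ by their images one at a time, in increasing order. If $\varphi(v)<v$, then $\varphi(v)$ is not in the current set when $v$ is replaced.

\section{Matchings avoiding an interval}

In this section $k\ge2$ is fixed, $n$ is large and $2\le t\le n/(2k)$. All asymptotic estimates are for $n\to\infty$ and are uniform in $t$ and in the hypergraphs. Put
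\[
\rho=1-\frac1{4k},\qquad h=\left\lceil\frac n{2k-1}\right\rceil,\qquad \ell=\lceil n^{1/3}\rceil,\qquad z=t+2k+\ell,
\]
\[
Y=[z+1,n],\qquad P=\{z+h,z+2h,\ldots,z+kh\},\qquad D=\binom{|Y|-1}{k-2}.
\]
Each vertex of $Y$ lies in exactly $D$ members of $\binom Y{k-1}$. For a $k$-graph $F$ and $v\in[z]$, define the \emph{link}
\[
L_F(v)=\left\{f\in\tbinom Y{k-1}: f\cup\{v\}\in F\right\}.
\]
We show that each $k$-graph in Theorem~\ref{avoid} contains $P$ or has large links. The first step is a form of Frankl's shadow inequality \cite{Fr91,Fr13}.

\begin{lemma}\label{shadow}
If $F$ is a nearly shifted $k$-graph and $P\notin F$, then $|F[Y]|\le h\,|\partial(F[Y])|$.
\end{lemma}

\pf Let $e\in F[Y]$. For some $i\in[k]$ the $i$th smallest vertex of $e$ is less than $z+ih$, since otherwise $P\in F$ by Observation 1. So there is a largest integer $i=i(e)\ge1$ with $|e\cap[z+ih]|\ge i$, and by maximality $|e\cap[z+ih]|=i$. Let $e$ send weight $1/i$ to $e\setminus\{x\}$ for each $x\in e\cap[z+ih]$. Every edge of $F[Y]$ sends total weight $1$.

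If $f$ receives weight from $e$, then $i(e)$ is the largest $i$ with $|f\cap[z+ih]|\ge i-1$, so it is determined by $f$. For this $i$, the vertex of $e\setminus f$ lies in $[z+1,z+ih]$. Hence $f$ receives total weight at most $ih\cdot(1/i)=h$. \qed

\begin{lemma}\label{link}
Let $F$ be a nearly shifted $k$-graph with $|F|\ge\binom nk-\binom{n-t+1}k$ and $P\notin F$. Then $|L_F(j)|\ge(t-j)D/\rho$ for all $j\in[t-1]$.
\end{lemma}

\pf Write $L=L_F(j)$. Since $j\ne t$, we have $\partial(F[Y])\subseteq L$ and $L_F(v)\subseteq L$ for all $v\in[j,z]$. In particular, at least $(t-j)\big(\binom{|Y|}{k-1}-|L|\big)$ of the $k$-sets meeting $[t-1]$ are not in $F$. By the bound on $|F|$, at least as many edges of $F$ avoid $[t-1]$. Count these edges according to whether they have no vertex, one vertex, or at least two vertices in $[t,z]$. Using Lemma~\ref{shadow} for the first class, we obtain
\[
(t-j)\left(\binom{|Y|}{k-1}-|L|\right)\le h|L|+(z-t+1)|L|+(z-t+1)^2n^{k-2}.
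\]
The last term is $o\big(\binom{|Y|}{k-1}\big)$, because $z-t=O(n^{1/3})$ and $|Y|\ge n/2$. Since $1\le j\le t-1$, it follows that
\[
|L|\ge(1-o(1))\,\frac{t-j}{h+z}\binom{|Y|}{k-1}=(1-o(1))\,\frac{n-z}{(k-1)(h+z)}\,(t-j)D.
\]
Finally, $z\le(1+o(1))n/(2k)$ gives
\[
\frac{n-z}{(k-1)(h+z)}\ge(1-o(1))\,\frac{(2k-1)^2}{(k-1)(4k-1)},
\qquad\text{and}\qquad
\frac{(2k-1)^2}{(k-1)(4k-1)}>\frac{4k}{4k-1}=\frac1\rho.
\]
This proves the lemma for large $n$. \qed

We also need Chernoff's bound (see \cite{Ho}). If $X$ is a sum of independent random variables with values in the real interval from $0$ to $k$, and $\mathbb EX\le\rho\ell$, then
\begin{equation}\label{chernoff}
\Pr(X\ge\ell)\le c^{\ell/k},\qquad\text{where }c=\rho\exp(1-\rho)<1.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{avoid}.}
Reorder the $k$-graphs so that $P\notin F_j$ for $j\le q$ and $P\in F_j$ for $j>q$, where $0\le q\le t-1$. We first construct independent random sets $f_j\in L_{F_j}(j)$, $j\in[t-1]$, such that
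\begin{equation}\label{load}
\sum_{j=1}^{t-1}\Pr(y\in f_j)\le\rho\qquad\text{for every }y\in Y.
\end{equation}

For $j>q$, choose $u\in[z+1,z+h]$ uniformly and let $f_j=\{u,u+h,\ldots,u+(k-2)h\}$. Since $P\in F_j$, Observation 1 gives $f_j\in L_{F_j}(j)$. Each such $j$ contributes at most $1/h\le\rho/(t-1)$ to the sum in \eqref{load}.

For the indices $j\le q$, place mass $\frac{\rho q}{(t-1)D}$ on every member of $\binom Y{k-1}$. By Lemma~\ref{link}, the total mass on $L_{F_j}(j)$ is at least
\[
\frac{q(t-j)}{t-1}=q-\frac{q(j-1)}{t-1}\ge q-j+1 .
\]
For $j=q,q-1,\ldots,1$ in turn, remove one unit of mass from $L_{F_j}(j)$, where we may take only part of the mass on a set. This is possible because just $q-j$ units were removed earlier. The unit removed at step $j$ is a probability distribution on $L_{F_j}(j)$, and we choose $f_j$ according to it. Together these indices contribute to \eqref{load} at most the initial mass on the sets containing $y$, which is $\rho q/(t-1)$. This proves \eqref{load}.

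We now make the sets $f_j$ disjoint. Split $Y$ from left to right into intervals $I_1,I_2,\ldots$ of $\ell$ vertices each, the last possibly shorter. Let $I_0=[t+2k+1,z]$, which also has $\ell$ vertices. By \eqref{load}, the variable $X_a=\sum_j|f_j\cap I_a|$ has mean at most $\rho\ell$ for each $a\ge1$. Since $nc^{\ell/k}<1$ for large $n$, by \eqref{chernoff} there is an outcome with $X_a\le\ell$ for all $a\ge1$. Fix such an outcome.

For each $a\ge1$, assign distinct vertices of $I_{a-1}$ to the $X_a$ pairs $(j,y)$ with $y\in f_j\cap I_a$. Let $f_j'$ be the set of vertices assigned to the pairs $(j,y)$ with $y\in f_j$. The sets $f'_j$ are pairwise disjoint subsets of $[t+2k+1,n]$. Every vertex was replaced by a smaller one, so $f_j'\cup\{j\}\in F_j$ by Observation 1. These $t-1$ edges form the required matching. \qed

\section{Nearly shifted case}

Our last tool is the theorem of Hilton and Milner \cite{HM}.

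\begin{theorem}[Hilton and Milner]\label{HM}
Let $k\ge2$ and $m>2k$. If an intersecting $k$-graph on $m$ vertices has more than $\binom{m-1}{k-1}-\binom{m-k-1}{k-1}+1$ edges, then some vertex lies in all of its edges.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{main}.}
If $k=1$, then every $F_i$ has at least $t+1$ edges, and a rainbow matching can be chosen greedily. So let $k\ge2$ and $t_0=\max\big\{n_0(k),2^{\binom{2k+1}k}\big\}$, and suppose that $F_1,\ldots,F_{t+1}$ is a counterexample. By Lemma~\ref{shift}, we may take the $F_i$ to be nearly shifted $k$-graphs. Put $J=[t,t+2k]$ and $G_i=\{e\in F_i:e\subseteq[t,n]\}$. By Pascal's identity,
\begin{equation}\label{size}
|G_i|\ge|F_i|-\left(\binom nk-\binom{n-t+1}k\right)>\binom{n-t}{k-1}-\binom{n-t-k}{k-1}+1 .
\end{equation}
In particular, Theorem~\ref{avoid} applies to any $t-1$ of the $F_i$. There are only $2^{\binom{2k+1}k}$ different $k$-graphs on $J$, so we may assume that $F_1[J]=F_2[J]$.

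We claim that every edge of $G_1$ meets every edge of $G_i$, for all $i\in[t+1]$. Suppose that $e\in G_1$ and $f\in G_i$ are disjoint. Fix $t$, and map $(e\cup f)\setminus\{t\}$ increasingly onto an initial segment of $[t+1,n]$. By Observation 1, the images of $e$ and $f$ are disjoint edges $e'\in F_1[J]$ and $f'\in F_i[J]$. Since $F_1[J]=F_2[J]$, we may assume that $i\ne1$. By Theorem~\ref{avoid}, the $t-1$ hypergraphs other than $F_1$ and $F_i$ have a rainbow matching that avoids $J$. Adding $e'$ and $f'$ to it gives (i), a contradiction. This proves the claim.

In particular, $G_1$ is intersecting. By \eqref{size} and Theorem~\ref{HM} with $m=n-t+1$, some vertex $v\in[t,n]$ lies in all edges of $G_1$. As $[t-1]\cup\{v\}$ is not a common cover, some $G_i$ has an edge $f$ with $v\notin f$. Every edge of $G_1$ contains $v$ and meets $f$. Hence $|G_1|\le\binom{n-t}{k-1}-\binom{n-t-k}{k-1}$, which contradicts \eqref{size}. \qed

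\section{Conclusion}

The argument gives slightly more than Theorem~\ref{main}, in two directions.

First, the constants in Section 3 were chosen only to keep $t/h$ and $(k-1)(h+t)/(n-t)$ bounded away from $1$ from below. For fixed $\varepsilon>0$ and $n\ge(2k-1+\varepsilon)t$, this is achieved by $h=\lceil n/(2k-1+\varepsilon/2)\rceil$. Taking $\rho<1$ close enough to $1$, we obtain Theorem~\ref{main} in this larger range, for $t>t_0(k,\varepsilon)$.

Second, once $n$ is large, we need $t$ to be large only for the pigeonhole step in Section 4. Without that step, the claim there still holds for all $i\ne1$. M\"ors \cite{Mo} showed that if two $k$-graphs on the same $m>2k$ vertices both exceed the bound in Theorem~\ref{HM}, and every edge of one meets every edge of the other, then some vertex lies in all edges of both. Applied to $G_1$ and $G_2$, this provides the vertex $v$, and the proof ends as before. So the conclusion of Theorem~\ref{main} holds for all $k,t\ge2$ and $n\ge\max\{n_0(k),2kt\}$.

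\end{document}
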